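\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\EE}{\widetilde{E}_{8(-24)}}

\begin{document}

\title{Genuine Dirac series of the double cover of $E_{8(-24)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirac series of the linear group $E_{8(-24)}$ is known. This paper passes to its non-linear double cover and classifies the genuine irreducible unitary representations whose Dirac cohomology is irreducible. They form $120$ families, cut out by explicit inequalities. Each of them has a unique spin-lowest $K$-type, which occurs once. The proof uses no computer, and it works for all simply laced equal rank groups.
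\end{abstract}

\maketitle

\section{Introduction}

Ding, Dong, Du, Luan and Yang \cite{DDDLY} showed that the Dirac series of the linear group $E_{8(-24)}$ is made up of $211$ fully supported representations and $3766$ strings, and that all their spin-lowest $K$-types have multiplicity one. The Dirac series of the linear split $E_8$ has just been determined in \cite{DDLW}. Both works rest on the software \texttt{atlas}, which handles linear groups only. The group $E_{8(-24)}$ is not simply connected, and our aim is to carry the theorem of \cite{DDDLY} over to genuine representations of its double cover $\EE$. The corresponding problem for $E_{7(-5)}$ was raised in \cite{DDL}.

Throughout, $G$ is a connected non-compact simple Lie group with finite center, $K$ is a maximal compact subgroup, and $\frg=\frk+\frp$ is the complexified Cartan decomposition. We assume that $\frg$ is simply laced and that a maximal torus $T$ of $K$ is a Cartan subgroup of $G$. Let $\Delta=\Delta_c\sqcup\Delta_n$ be the roots of $\frt$, split into compact and non-compact ones, with $(\alpha,\alpha)=2$. Fix $\Delta_c^+$, with half-sum $\rho_c$. A \emph{chamber} will mean a positive system $\Psi\supset\Delta_c^+$ of $\Delta$. We write its half-sum as $\rho_\Psi=\rho_c+\rho_n(\Psi)$.

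Let $S_G=S_G^+\oplus S_G^-$ be the spin module of $\frp$, and let $D$ be the Dirac operator on $\pi\otimes S_G$, where $\pi$ is an irreducible $(\frg,K)$ module. The \emph{Dirac cohomology} $H_D(\pi)={\rm Ker}\,D/({\rm Ker}\,D\cap{\rm Im}\,D)$ is a module for the spin cover $\widetilde K$ of $K$. The \emph{Dirac index} is the virtual module ${\rm DI}(\pi)=\pi\otimes(S_G^+-S_G^-)=H_D^+(\pi)-H_D^-(\pi)$. The unitary $\pi$ with $H_D(\pi)\neq0$ form the \emph{Dirac series}. For such $\pi$ we have $H_D(\pi)={\rm Ker}\,D^2$, and the $K$-types which contribute to it are the \emph{spin-lowest $K$-types}.

\begin{thm}[\cite{HP}]\label{thm-HP}
If $H_D(\pi)$ contains the $\widetilde K$-type $E_\gamma$ of highest weight $\gamma$, then $\pi$ has infinitesimal character $\gamma+\rho_c$.
\end{thm}

We call $\Lambda\in\frt^*$ a \emph{genuine parameter} if $\Lambda-\rho_\Psi$ is the differential of a character of $T$, and
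\begin{equation}\label{genuine}
(\Lambda,\kappa)\in\bbZ_{>0}\quad(\kappa\in\Delta_c^+),\qquad
(\Lambda,\beta)\in\tfrac12+\bbZ\quad(\beta\in\Delta_n).
\end{equation}
Given any chamber $\Psi$, with Borel subalgebra $\frb=\frt+\frn_\Psi$, put
$$
A(\Psi,\Lambda):=A_\frb(\Lambda-\rho_\Psi).
$$
This is a discrete series when $\Lambda$ is dominant for $\Psi$, but we do not assume dominance.

Let $I$ be the set of simple roots $\sigma$ of $\Psi$ with $(\Lambda,\sigma)=1$. They are all compact. For a non-compact simple root $\alpha$, let $C_\alpha$ be the connected component of $\alpha$ in the Dynkin diagram of $I\cup\{\alpha\}$. If $\alpha$ has coefficient at least two in the highest root of $C_\alpha$, put $c_\alpha=\infty$. Otherwise $(C_\alpha,\alpha)$ is a Hermitian symmetric pair, and $c_\alpha$ is the number $c$ in Table \ref{table-herm}.

\begin{table}[ht]
\centering
\caption{Simply laced Hermitian pairs}\label{table-herm}
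\begin{tabular}{l|c|cccc}
diagram and marked node & $c$ & $r$ & $a$ & $b$ & $h$\\
\hline
$A_{p+q-1}$, $p$-th node, $p\le q$ & $q$ & $p$ & $2$ & $q-p$ & $p+q$\\
$D_m$, vector node & $m-1$ & $2$ & $2m-4$ & $0$ & $2m-2$\\
$D_m$, spin node, $m$ even & $m-1$ & $m/2$ & $4$ & $0$ & $2m-2$\\
$D_m$, spin node, $m$ odd & $m$ & $(m-1)/2$ & $4$ & $2$ & $2m-2$\\
$E_6$ & $8$ & $2$ & $6$ & $4$ & $12$\\
$E_7$ & $9$ & $3$ & $8$ & $0$ & $18$
\end{tabular}
\end{table}

\begin{thm}\label{thm-main}
The genuine Dirac series representations of $\EE$ with irreducible Dirac cohomology are exactly the modules $A(\Psi,\Lambda)$, where $\Psi$ is one of the $120$ chambers and $\Lambda$ is a genuine parameter such that
\begin{equation}\label{criterion}
(\Lambda,\alpha)>-c_\alpha\quad\text{for every non-compact simple root $\alpha$ of $\Psi$}.
\end{equation}
These modules are pairwise inequivalent. Moreover:
\begin{itemize}
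\item[(a)] $H_D(A(\Psi,\Lambda))=E_{\Lambda-\rho_c}$;
\item[(b)] $A(\Psi,\Lambda)$ has a unique spin-lowest $K$-type, which has highest weight $\Lambda-\rho_c+\rho_n(\Psi)$ and occurs once;
\item[(c)] $A(\Psi,\Lambda)$ is fully supported if and only if each simple root of $\Psi$ appears in some $\beta\in\Psi$ with $(\Lambda,\beta)<0$.
\end{itemize}
\end{thm}

Section \ref{sec-structure} puts the parameters into coordinates. The theorem is a case of the following one, which also covers the double covers of $E_{8(8)}$, of the real forms of $E_7$, and of the other equal rank groups of types $A$, $D$ and $E$.

\begin{thm}\label{thm-general}
Let $\Lambda$ be a genuine parameter for $G$. The irreducible unitary representations whose Dirac cohomology contains $E_{\Lambda-\rho_c}$ exactly once are the modules $A(\Psi,\Lambda)$ which satisfy \eqref{criterion}.
\end{thm}

These theorems do not exhaust the genuine Dirac series. For $\EE$, the Dirac cohomology of a genuine representation is always a multiple $mE_\gamma$ of one $\widetilde K$-type (Lemma \ref{lemma-isotypic}). We settle the case $m=1$. The case $m\geq2$ does occur (Example \ref{exam-GW}), and we prove neither a classification nor multiplicity one for it.

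The proof has two independent halves. The first is a rigidity theorem: an irreducible module in whose Dirac index $E_{\Lambda-\rho_c}$ has coefficient $\pm1$ must be some $A(\Psi,\Lambda)$. It uses Braden's hyperbolic localization \cite{Br}, and is close in spirit to the Carrell--Peterson criterion for rational smoothness \cite{Ca}. The second half decides when $A(\Psi,\Lambda)$ is unitary. For the holomorphic chamber this is part of the theory of unitary highest weight modules \cite{W79,EHW}. Certain other chambers were studied by Enright, Parthasarathy, Wallach and Wolf \cite{EPWW}, and the quaternionic one by Gross and Wallach \cite{GW}. In general, weak fairness is a sufficient condition \cite{V84}. The point of \eqref{criterion} is that it is necessary and sufficient in every chamber.

The paper is organized as follows. Section \ref{sec-pre} collects the results that we quote, and Section \ref{sec-structure} describes $\EE$. The two halves of the proof occupy Sections \ref{sec-rigid} and \ref{sec-unitary}. They are put together in Section \ref{sec-DS}, and Section \ref{sec-examples} contains examples.

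\section{Preliminaries}\label{sec-pre}

Fix a genuine parameter $\Lambda$, and put $\gamma=\Lambda-\rho_c$.

\subsection{Localization}\label{sec-loc}
Let $X$ be the flag variety of $\frg$. A chamber $\Psi$ gives the point $x_\Psi=\frt+\bar\frn_\Psi$ of $X$, where $\bar\frn_\Psi$ is the sum of the negative root spaces. The orbit $Q_\Psi=K_\bbC\, x_\Psi$ is closed, of dimension $s=\#\Delta_c^+$. We label the simple roots of $X$ by those of $\Psi$. For a set $J$ of simple roots, $p_J:X\to X_J$ denotes the projection to the partial flag variety. The fibers of $p_\alpha$ are the \emph{$\alpha$-lines}.

By \eqref{genuine}, $\Lambda$ is regular and integrally dominant for \emph{every} chamber. Hence each chamber gives a Beilinson--Bernstein equivalence \cite{BB81}. Under it, an irreducible $(\frg,K)$ module $\pi$ with infinitesimal character $\Lambda$ corresponds to a simple $K_\bbC$-equivariant twisted perverse sheaf $M_\Psi$ on $X$. The twist is rational, so $M_\Psi$ is locally the intersection complex of a local system with finite monodromy. Let
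$$
H(\Psi):=H^*(i_{x_\Psi}^!M_\Psi)
$$
be its costalk at $x_\Psi$. We use three standard facts; see \cite{BB81,BB83,HMSW}.
\begin{itemize}
\item[(L1)] After reversing and shifting the grading, $H(\Psi)$ is the weight space $H_*(\bar\frn_\Psi,\pi)_{\Lambda-\rho_\Psi}$.
\item[(L2)] There is exactly one simple object supported on $Q_\Psi$, and it corresponds to $A(\Psi,\Lambda)$. In particular, $A(\Psi,\Lambda)$ is irreducible.
\item[(L3)] Let $\alpha$ be a non-compact simple root of $\Psi$, and let $\Psi'=s_\alpha\Psi$. Then $M_{\Psi'}$ is the image of $M_\Psi$ under the intertwining functor. Thus, if $y\in X$ and $i:\ell\setminus\{y\}\to X$ is the punctured $\alpha$-line through $y$, then
$$
i_y^!M_{\Psi'}=R\Gamma(\ell\setminus\{y\},\,i^!M_\Psi)[-1].
$$
\end{itemize}

The alternating sum of the $\bigwedge^i(\bar\frn_\Psi\cap\frp)$ has character $\pm e^{-\rho_n(\Psi)}(S_G^+-S_G^-)$. Therefore (L1), the Hochschild--Serre spectral sequence for $\bar\frn_\Psi\cap\frk$, and Kostant's theorem give
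\begin{equation}\label{euler}
\sum_i(-1)^i\dim H^i(\Psi)=\pm[{\rm DI}(\pi):E_\gamma].
\end{equation}

Let $\Psi_\Lambda$ be the chamber for which $\Lambda$ is dominant. We call $\pi$ \emph{fully supported} if there is no proper subset $J$ of the simple roots such that $p_J$ maps the support of $M_{\Psi_\Lambda}$ into a closed $K_\bbC$-orbit. For linear groups this is the notion used in \cite{DDDLY}.

\subsection{Cohomological induction}
We follow the conventions of \cite{KV}. Let $\frq=\frl+\fru$ be a parabolic subalgebra containing $\frt$, and let $S=\dim\fru\cap\frk$. The first result below goes back to Vogan \cite{V84} and Wallach.

\begin{thm}[{\cite[Theorem 6.7.5]{W88}}]\label{thm-Wallach}
Let $\bbC_\lambda$ be a unitary character of $L$. If $U(\frg)\otimes_{U(\bar\frq)}\bbC_{\lambda+(2+t)\rho(\fru)}$ is irreducible for all real $t\geq0$, then $A_\frq(\lambda)$ is zero or unitary.
\end{thm}

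\begin{thm}[{\cite[Theorems 5.80 and 6.34]{KV}}]\label{thm-bottom}
Let $Z$ be an irreducible Hermitian $(\frl,L\cap K)$ module. Let $\tau$ be the highest weight of an $L\cap K$-type of $Z$ such that $\tau+2\rho(\fru\cap\frp)$ is dominant for $\Delta_c^+$. Then the induced form on $\mathcal L_S(Z)$ has the same signature on the $K$-type $\tau+2\rho(\fru\cap\frp)$ as the form on $Z$ has on $\tau$.
\end{thm}

\subsection{Scalar modules for Hermitian pairs}\label{sec-herm}
Let $(C,\alpha)$ be a pair in Table \ref{table-herm}. There $r$ is the real rank and $h$ is the Coxeter number, and
$$
h=2+a(r-1)+b,\qquad c=(h+b)/2.
$$
Let $\frp^+$ be the sum of the positive non-compact root spaces. Let $\beta_1$ be the highest root, and let $\beta_{i+1}$ be the highest non-compact root orthogonal to $\beta_1,\dots,\beta_i$. Then $\beta_i$ has height $h-1-a(i-1)$ for $1\le i\le r$. By \cite{Mo}, a positive compact root projects to the span of the $\beta_i$ as $0$, as $\beta_i/2$, or as $(\beta_i-\beta_j)/2$ with $i<j$. Each value of the last kind is taken $a$ times. The compact Weyl group realizes all permutations of the $\beta_i$.

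Let $\Lambda'$ be a real weight which equals $1$ on $C\setminus\{\alpha\}$, and put $\nu=(\Lambda',\alpha)+h-1$. The scalar generalized Verma module with parameter $\Lambda'$ is $S(\frp^+)$ tensored with a character. The space $S(\frp^+)$ is multiplicity free, with highest weights $\sum m_i\beta_i$ for $m_1\geq\dots\geq m_r\geq0$. By \cite{W79,FK}, the invariant Hermitian form on such a summand is a positive definite form times
\begin{equation}\label{FK}
\prod_{i=1}^r\ \prod_{j=0}^{m_i-1}\Big(\nu-\frac{a(i-1)}2+j\Big).
\end{equation}
In particular, the module is irreducible if $\nu>a(r-1)/2$ or $\nu\notin\bbZ$. If $\Lambda'_0$ is the component of $\Lambda'$ orthogonal to $C\setminus\{\alpha\}$, then $(\Lambda'_0,\alpha)=(\Lambda',\alpha)+(h-2)/2$. Hence
\begin{equation}\label{equivalent}
(\Lambda',\alpha)>-c\iff(\Lambda'_0,\alpha)>-1-\frac b2\iff\nu>\frac{a(r-1)}2.
\end{equation}

\section{The structure of $\EE$}\label{sec-structure}

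In this section $G=\EE$, so $K$ is the product of the simply connected compact $E_7$ and $SU(2)$. Let $\delta$ be the positive root of $SU(2)$, and let $R$ be the $E_8$ lattice. A root $\alpha$ is compact if and only if $(\alpha,\delta)$ is even. The Weyl group $W_K$ is the stabilizer of $\{\pm\delta\}$ in the Weyl group $W$ of $E_8$, so there are $120$ chambers. The weight lattice of $K$ is $R\sqcup(\frac12\delta+R)$, and a representation is \emph{genuine} when its weights lie in the second coset. The genuine parameters are the members of $\frac12\delta+R$ which are strictly dominant for $\Delta_c^+$.

We recall that the classes of $R/2R$ on which the squared length is $2$ modulo $4$ are the classes of the roots. Each of them contains just one pair of opposite roots.

\begin{lemma}\label{lemma-isotypic}
Let $\pi$ be an irreducible genuine module with $H_D(\pi)\neq0$. Then $H_D(\pi)$ is a multiple of $E_{\Lambda-\rho_c}$ for a unique genuine parameter $\Lambda$.
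\end{lemma}

\begin{proof}
The weights of $S_G$ lie in $-\rho_c+R$. So if $E_\gamma$ occurs in $H_D(\pi)$, then $\gamma+\rho_c$ is a genuine parameter. By Theorem \ref{thm-HP}, any two parameters obtained in this way are related by some $w\in W$. Then $w\delta\equiv\delta$ modulo $2R$, so $w\in W_K$. Both parameters are strictly dominant for $\Delta_c^+$, hence $w=1$.
\end{proof}

Let $\alpha_1,\dots,\alpha_8$ be the simple roots of $E_8$ in the Bourbaki order, with fundamental weights $\zeta_i$, and write $[a_1,\dots,a_8]=\sum a_i\zeta_i$. We record a pair $(\Psi,\Lambda)$ by the values $a_i$ of $\Lambda$ on the simple roots of $\Psi$. By the above, this identifies the set of all pairs with the set $\mathcal P$ of vectors $v=[a_1,\dots,a_8]$ such that
\begin{itemize}
\item[$\bullet$] every $a_i$ lies in $\frac12\bbZ$, and $2\|v\|^2$ is odd;
\item[$\bullet$] $(v,\alpha)\notin\bbZ_{\le0}$ for every positive root $\alpha$.
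\end{itemize}
The root $\alpha_i$ is non-compact when $a_i\notin\bbZ$, and it lies in $I$ when $a_i=1$. Thus \eqref{criterion} can be read directly from $v$.

\section{Rigidity of the modules $A(\Psi,\Lambda)$}\label{sec-rigid}

We return to a general $G$. In this section $\pi$ is irreducible with infinitesimal character $\Lambda$, and it need not be unitary.

\begin{prop}\label{prop-rigid}
If $[{\rm DI}(\pi):E_\gamma]=\pm1$, then $\pi\cong A(\Psi,\Lambda)$ for some chamber $\Psi$.
\end{prop}

\subsection{Hyperbolic localization}
Fix a chamber $\Psi$, and put $M=M_\Psi$. The open cell $U=\exp(\frn_\Psi)x_\Psi$ is isomorphic to $\frn_\Psi$ as a $T_\bbC$-variety. The twist is trivial on $U$, and $M|_U$ is equivariant for $T_\bbC\exp(\frn_\Psi\cap\frk)$.

For a rational cocharacter $\xi$, let $U^\xi$ and $U^\xi_+$ correspond to the roots $\alpha\in\Psi$ with $(\alpha,\xi)=0$ and $(\alpha,\xi)\geq0$, respectively. Let $i:U^\xi_+\to U$ be the inclusion and $p:U^\xi_+\to U^\xi$ the projection. Put
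$$
h_\xi M=p_*\,i^!M.
$$
Hyperbolic localization preserves purity \cite[Theorems 2 and 8]{Br}, so $h_\xi M$ is a direct sum of shifts of simple perverse sheaves. These summands are equivariant for the centralizer of $\xi$ in $T_\bbC\exp(\frn_\Psi\cap\frk)$. By base change, $h_{\xi+\epsilon\xi'}=h_{\xi'}h_\xi$ for small $\epsilon>0$. If $\xi$ is strictly dominant, then $h_\xi M$ is the stalk at $x_\Psi$. If $-\xi$ is strictly dominant, it is the costalk.

There are three kinds of simple equivariant perverse sheaves on a root line. The degrees of their cohomology and of their costalk at $0$ are as follows.
\begin{equation}\label{line}
\begin{array}{l|cc}
 & R\Gamma & \text{costalk}\\ \hline
\text{skyscraper at }0 & 0&0\\
\text{constant sheaf }\bbC[1] & -1&1\\
\text{Kummer sheaf (non-trivial monodromy)} & \text{vanishes}&\text{vanishes}
\end{array}
\end{equation}

\begin{lemma}\label{lemma-reflect}
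Let $\alpha$ be a non-compact simple root of $\Psi$. Let $\xi$ vanish on $\alpha$ and be negative on the other simple roots. Then $H(\Psi)$ and $H(s_\alpha\Psi)$ both have homogeneous bases indexed by the skyscraper and constant summands of $h_\xi M$. In passing from $\Psi$ to $s_\alpha\Psi$, the degree goes up by one for a skyscraper summand, and down by one for a constant summand.
\end{lemma}

\begin{proof}
Here $U^\xi_+=U^\xi$ is the $\alpha$-line through $x_\Psi$ with the point $x_{s_\alpha\Psi}$ removed. So $H(\Psi)$ is the costalk of $h_\xi M$ at $0$. By (L3), $H(s_\alpha\Psi)$ is the cohomology of $R\Gamma(h_\xi M)[-1]$. Now apply \eqref{line}.
\end{proof}

\subsection{Parity}
The next lemma belongs to the Kazhdan--Lusztig theory of non-linear groups, due to Renard and Trapa \cite{RT}. We give a direct proof of the case that we need.

\begin{lemma}\label{lemma-parity}
The space $H(\Psi)$ is concentrated in degrees of one parity.
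\end{lemma}

\begin{proof}
We use induction on the dimension of the support of $M_\Psi$, for all $\pi$ and $\Psi$ at once. We may assume $H(\Psi)\neq0$. By (L1), the center of $G$ then acts on $\pi$ through $e^{\Lambda-\rho_\Psi}$. Let $O$ be the open orbit in the support of $M=M_\Psi$, so that $Q_\Psi\subset\overline O$. The case $O=Q_\Psi$ is clear.

Call a simple root $\alpha$ a \emph{complex descent} (resp., \emph{real descent}) if an $\alpha$-line $\ell$ meeting $O$ has exactly one point (resp., two points) outside $O$. There are three cases.

\emph{Case 1: some descent $\alpha$ is non-compact in $\Psi$.} Over $p_\alpha(O)$, the variety $\overline O$ is a homogeneous $\mathbb P^1$-bundle. So, up to a shift, $i_\ell^!M$ is a sum of intermediate extensions of twisted local systems of rank one on $O\cap\ell$. As $(\Lambda,\alpha)\in\frac12+\bbZ$, the local monodromies of each summand have product $-1$. We claim that each summand has exactly one singular point. This is clear for a complex descent.

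For a real descent, $\alpha$ is non-compact imaginary at the two points of $\ell\setminus O$. Let $H\in\frk$ be the corresponding coroot. After conjugation by $K_\bbC$ we may assume $H\in\frt$. The $2$-eigenspace of ${\rm ad}\,H$ is a line in $\frp$, so $H$ is the coroot of some $\beta\in\Delta_n$. The path $\exp(2\pi\sqrt{-1}\,tH)$, $0\le t\le1$, turns $\ell$ twice around the two points. It ends at a central element, which acts on $\pi$ by $-1$ because $(\Lambda,\beta)\in\frac12+\bbZ$. The twist contributes another factor $-1$ along this path, because $(\Lambda,\alpha)\in\frac12+\bbZ$. By equivariance, each local monodromy has square $1$. So the two monodromies are $1$ and $-1$, and the claim follows.

Thus, for $y\in O\cap\ell$, each summand is a Kummer sheaf on the affine line $\ell\setminus\{y\}$, and it has no cohomology there. By (L3), $M_{s_\alpha\Psi}$ is supported in $\overline O\setminus O$. We conclude by induction and Lemma \ref{lemma-reflect}.

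\emph{Case 2: some complex descent $\alpha$ is compact in $\Psi$.} Now $(\Lambda,\alpha)\in\bbZ$, so the twist comes from $X_\alpha$. Write $p=p_\alpha$. The map $O\to p(O)$ is a bundle of affine lines, and its complement $O'$ in $p^{-1}p(O)$ is an orbit which maps isomorphically to $p(O)$. The local system on $O$ therefore descends to $p(O)$ and gives a simple object $M'$ with support $\overline{O'}$. By the decomposition theorem, $M$ is a direct summand of $p^!p_*M'[-1]$ near $x_\Psi$.

The costalk of $p^!p_*M'$ at $x_\Psi$ is $R\Gamma(\ell_0,i^!M')$, where $\ell_0$ is the $\alpha$-line through $x_\Psi$. Since $\ell_0\subset Q_\Psi$, the cohomology sheaves of $i^!M'$ are constant. By induction they lie in degrees of one parity. As $\ell_0\cong\mathbb P^1$, the same holds for $R\Gamma(\ell_0,i^!M')$.

\emph{Case 3: all descents are real, and compact in $\Psi$.} Let $J$ be the set of descents. At a point of $O$, the Cartan involution negates the roots of $J$ and sends the other simple roots to positive roots. Hence the parabolic subalgebra of type $J$ is $\theta$-stable, $p_J(O)$ is closed, and $\overline O=p_J^{-1}p_J(O)$. The fiber of $p_J$ through $x_\Psi$ lies in $Q_\Psi$, since $J$ is compact in $\Psi$. Therefore $\overline O=Q_\Psi$, and we are done.
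\end{proof}

\subsection{Lowering the degree}

\begin{lemma}\label{lemma-lower}
Suppose that $H(\Psi)$ is one-dimensional, of degree $d$, and that $M_\Psi$ is not supported on $Q_\Psi$. Then there is a non-compact simple root $\alpha$ of $\Psi$ such that $H(s_\alpha\Psi)$ is one-dimensional of degree $d-1$, and the $\alpha$-line through $x_\Psi$ lies in the support of $M_\Psi$.
\end{lemma}

\begin{proof}
Take $\xi$ generic on the wall of a root $\alpha\in\Psi$, so that $U^\xi$ is a line. By \eqref{line}, the localizations on the two sides of the wall have the same dimension. Hence $h_\eta M$ is one-dimensional for every regular $\eta$, say of degree $d(\eta)$. When $\eta$ crosses the wall at $\xi$ from the side $\alpha>0$ to the side $\alpha<0$, the degree jumps by $2$ if $h_\xi M$ has a constant summand, and by $0$ otherwise.

We first show that the jump depends only on $\alpha$. Take $\xi$ generic on the intersection of two walls. The roots orthogonal to $\xi$ form a system of type $A_1\times A_1$ or $A_2$. Such a system has at most two positive non-compact roots, and they are linearly independent. The quotient of $U^\xi$ by its compact root subgroups is the sum of these non-compact root lines. So each simple summand of $h_\xi M$ is pulled back from an external product of sheaves in \eqref{line}. A summand with a Kummer factor contributes nothing to any $h_\eta M$. Hence exactly one summand has no Kummer factor. It is a shifted constant sheaf on a smooth subvariety $Z_\xi\subset U^\xi$, the preimage of a coordinate subspace. For regular $\eta$ near $\xi$ we obtain
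$$
d(\eta)={\rm const}-\sum_{\alpha}{\rm sgn}(\alpha,\eta),
$$
where $\alpha$ runs over the weights of the tangent space of $Z_\xi$ at $x_\Psi$. Thus the jump is the same on any two adjacent facets of a wall, and so it is constant along the wall.

Let $\Sigma\subset\Psi$ be the set of roots with jump $2$. The Verdier dual of $M|_U$ is its complex conjugate, since the monodromy is finite. So the stalk at $x_\Psi$ has degree $-d$. Going from dominant $\eta$ to antidominant $\eta$ gives $2d=2\,\#\Sigma$. On the other hand, $Q_\Psi$ lies in the boundary of the open orbit of the support of $M$, so $d>s$ by the defining property of an intersection complex. As $s=\#\Delta_c^+$, the set $\Sigma$ contains a non-compact root. Let $\alpha$ be one of least height.

Suppose that $\alpha$ is not simple. Then $\alpha=\beta+\kappa$ with $\beta,\kappa\in\Psi$, where $\beta$ is non-compact and $\kappa$ is compact. Take $\xi$ generic orthogonal to $\beta$ and $\kappa$. The root subgroup of $-\kappa$ lies in $K_\bbC$, commutes with $\xi$, and fixes $x_\Psi$. The localization $h_\xi M$ is defined, as a twisted complex, on the whole component of $X^\xi$ through $x_\Psi$, and it is equivariant for this subgroup. Being connected, the subgroup preserves the support of each simple constituent. So it preserves the closure of $Z_\xi$, and its tangent space at $x_\Psi$. This tangent space contains $\frg_\alpha$, hence also $[\frg_{-\kappa},\frg_\alpha]=\frg_\beta$. Thus $\beta\in\Sigma$, contrary to the choice of $\alpha$.

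Therefore $\alpha$ is simple. For $\xi$ as in Lemma \ref{lemma-reflect}, the complex $h_\xi M=i^!M$ has a constant summand. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rigid}]
Start with any chamber $\Psi$. By \eqref{euler} and Lemma \ref{lemma-parity}, $H(\Psi)$ is one-dimensional. Apply Lemma \ref{lemma-lower} repeatedly. The degree is always at least $s$, so we reach a chamber $\Psi'$ for which $M_{\Psi'}$ is supported on $Q_{\Psi'}$. By (L2), $\pi\cong A(\Psi',\Lambda)$.
\end{proof}

\section{Unitarity of the modules $A(\Psi,\Lambda)$}\label{sec-unitary}

Fix $\Psi$ and $\Lambda$, and put $\mu=\gamma+\rho_n(\Psi)$.

\begin{prop}\label{prop-unitary}
The module $A(\Psi,\Lambda)$ is unitary if and only if \eqref{criterion} holds.
\end{prop}

Let $\frq=\frl+\fru\supset\frb$ be the parabolic subalgebra defined by $I$. Write $\Delta_I$, $W_I$ and $\rho_I$ for the roots, the Weyl group and the half-sum of $\frl$. Then $\Lambda=\Lambda_0+\rho_I$, with $\Lambda_0$ orthogonal to $I$. The group $L$ is compact, and $\lambda=\Lambda-\rho_\Psi$ defines a character of it. By induction in stages, $A(\Psi,\Lambda)=A_\frq(\lambda)$.

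\subsection{Sufficiency}
For $\beta\in\Delta(\fru)$, let $\frl_\beta$ be the Levi subalgebra with roots $\Delta\cap(\bbR I+\bbR\beta)$. Its simple roots are those of $I$ and one more. The numbers $(\Lambda_0,\beta')$, for $\beta'\in\Delta(\fru\cap\frl_\beta)$, are positive multiples of each other. We call $\beta$ \emph{Hermitian} if $\fru\cap\frl_\beta\subset\frp$. In that case $\fru\cap\frl_\beta$ is abelian, so the simple factor of $\frl_\beta$ containing $\beta$ appears in Table \ref{table-herm}. We denote its invariant $b$ by $b_\beta$.

\begin{lemma}\label{lemma-compact}
Let $\kappa\in\Delta(\fru)$ be compact. Then $(\Lambda_0,\kappa)\geq1$. If $\kappa$ is not orthogonal to a connected component $J$ of $I$, then $(\Lambda_0,\kappa)\geq1+\#J/2$. In particular, $(\Lambda_0,\beta)>0$ for every $\beta\in\Delta(\fru)$ which is not Hermitian.
\end{lemma}

\begin{proof}
After applying an element of $W_I$, we may assume that $\kappa$ is antidominant for $I$. Then $(\Lambda_0,\kappa)=(\Lambda,\kappa)-(\rho_I,\kappa)\geq1-(\rho_I,\kappa)\geq1$. If $(\kappa,\sigma)<0$ for some $\sigma\in J$, then $\kappa$ pairs negatively with each positive root of $J$ which involves $\sigma$. There are at least $\#J$ such roots.
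\end{proof}

The next lemma says that the inequalities at the simple roots imply those at all other roots.

\begin{lemma}\label{lemma-global}
Assume \eqref{criterion}. Then $(\Lambda_0,\beta)>-1-b_\beta/2$ for every Hermitian $\beta$.
\end{lemma}

\begin{proof}
By induction on the height, $\beta=\alpha+\kappa_1+\dots+\kappa_m$, where $\alpha$ is a non-compact simple root and the $\kappa_i$ are positive compact roots. Let $\kappa_1,\dots,\kappa_e$ be those outside $\Delta_I$. If $\alpha$ is not Hermitian, then $(\Lambda_0,\beta)>0$ by Lemma \ref{lemma-compact}. If $\alpha$ is Hermitian, then $(\Lambda_0,\alpha)>-1-b_\alpha/2$ by \eqref{criterion} and \eqref{equivalent}. So it suffices to prove
\begin{equation}\label{gain}
\sum_{i=1}^e(\Lambda_0,\kappa_i)\geq\frac{b_\alpha-b_\beta}2.
\end{equation}

If $e=0$, then $\frl_\beta=\frl_\alpha$ and there is nothing to prove. If $e\geq1$ and $b_\alpha\le2$, then \eqref{gain} follows from Lemma \ref{lemma-compact}. Two cases remain:
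\begin{itemize}
\item[(i)] $C_\alpha=E_6$. Let $J$ be the component $D_5$ of $I$ adjacent to $\alpha$.
\item[(ii)] $C_\alpha=A_{p+q-1}$ with $q-p\geq3$. Let $J$ be the component $A_{q-1}$ of $I$ adjacent to $\alpha$.
\end{itemize}
In both cases $\#J\geq b_\alpha$. By Lemma \ref{lemma-compact}, we may therefore assume that $\kappa_1,\dots,\kappa_e$ are orthogonal to $J$. Then $\alpha$ and $\beta$ restrict to minuscule weights of $J$ which are congruent modulo the root lattice, and hence conjugate. So the additional simple root of $\frl_\beta$ is attached to the same node of $J$ as $\alpha$ is.

In case (i), Table \ref{table-herm} shows that $\beta$ is again of type $E_6$, and $b_\beta=b_\alpha$. In case (ii), the node is an end of $A_{q-1}$, and $q\geq4$. So $\beta$ is of type $A_{p'+q-1}$, and the components of $I$ in this diagram are $J$ and $J'=A_{p'-1}$. Hence $b_\alpha-b_\beta\le p'-p$, and we may assume $p'>p$. The only component other than $J$ which can be adjacent to $\alpha$ has $p-1$ nodes, so $\alpha$ is orthogonal to $J'$. But $\beta$ restricts to a weight outside the root lattice of $J'$. Thus some $\kappa_i$ with $i\le e$ is not orthogonal to $J'$. Lemma \ref{lemma-compact} gives $(\Lambda_0,\kappa_i)\geq(p'+1)/2$, which proves \eqref{gain}.
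\end{proof}

Assume \eqref{criterion}, and put $\Lambda_t=\Lambda+t\rho(\fru)$ for $t\geq0$. By Theorem \ref{thm-Wallach}, it suffices to show that $U(\frg)\otimes_{U(\bar\frq)}\bbC_{\lambda+(2+t)\rho(\fru)}$ is irreducible. By Jantzen's criterion \cite{Ja} (see also \cite[\S9.13]{Hu}), this module is irreducible if and only if
$$
\sum_{\substack{\beta\in\Delta(\fru)\\(\Lambda_t,\beta)\in\bbZ_{<0}}}\ \sum_{w\in W_I}\det(w)\,e^{ws_\beta\Lambda_t}=0.
$$
Group the terms according to $\frl_\beta$. Each group is the corresponding sum for the scalar generalized Verma module of $\frl_\beta$ with parameter $\Lambda_t$. So it is enough to see that each of these smaller modules is irreducible.

If $\beta$ is Hermitian, this follows from Lemma \ref{lemma-global} and Section \ref{sec-herm}. If not, then $(\Lambda_0,\beta)>0$. A proper non-zero submodule would give a non-empty sum $B$ of roots of $\fru\cap\frl_\beta$, dominant for $I$, with $\|\Lambda_t+B\|=\|\Lambda_t\|$. This is impossible, because
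$$
(\Lambda_t,B)=(\Lambda_0+t\rho(\fru),B)+(\rho_I,B)>0.
$$
Therefore $A(\Psi,\Lambda)$ is unitary.

\subsection{Necessity}
Suppose that \eqref{criterion} fails at $\alpha$. We use the notation of Section \ref{sec-herm} for $C=C_\alpha$ and $\Lambda'=\Lambda$. Then $\nu\in\frac12+\bbZ$, and $\nu<a(r-1)/2$ by \eqref{equivalent}. Let $k\geq1$ be the least integer with $\nu<a(k-1)/2$. Since $a$ is even,
\begin{equation}\label{nu}
2\nu\le a(k-1)-1.
\end{equation}
Put $B=\beta_1+\dots+\beta_k$.

By induction in stages, $A(\Psi,\Lambda)$ is cohomologically induced from the scalar generalized Verma module $Z$ of the Levi subgroup with simple roots $C$. By \eqref{FK}, $Z$ is irreducible, and its form has opposite signs on the summands with highest weights $0$ and $B$. In Theorem \ref{thm-bottom}, these summands correspond to the weights $\mu$ and $\mu+B$. The weight $\mu$ is dominant. So the following lemma shows that the irreducible module $A(\Psi,\Lambda)$ carries an indefinite invariant form, and it completes the proof of Proposition \ref{prop-unitary}.

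\begin{lemma}
The weight $\mu+B$ is dominant for $\Delta_c^+$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a simple root of $\Delta_c^+$. Then
\begin{equation}\label{mukappa}
(\mu,\kappa)=\big((\Lambda,\kappa)-1\big)+\big((\rho_\Psi,\kappa)-1\big),
\end{equation}
and both terms are non-negative. If $\kappa\in I$, then $\kappa$ lies in $C$ or is orthogonal to $C$, so $(B,\kappa)\geq0$.

Let $\kappa\notin I$. Then $(\mu,\kappa)\geq1$, and $\kappa$ is not in the span of $C$. Put $n_i=(\kappa,\beta_i)\in\{0,\pm1\}$. Projecting $\kappa$ to the span of the $\beta_i$ gives $\sum n_i^2<4$, so $(B,\kappa)\geq-3$. We may assume $(B,\kappa)\le-2$. By \eqref{mukappa}, it then suffices to show that $(\Lambda,\kappa)\geq4$.

The root $\kappa$ pairs non-positively with $C\setminus\{\alpha\}$, so $n_1\le n_2\le\dots\le n_r$. Therefore $k\geq2$, $n_1=n_2=-1$ and $n_3+\dots+n_k\le0$. The root $\kappa'=s_{\beta_1}s_{\beta_2}\kappa=\kappa+\beta_1+\beta_2$ is compact and positive. Its pairings with $\beta_1,\dots,\beta_k$ are $(1,1,n_3,\dots,n_k)$. Since $(\Lambda,\beta_i)=\nu-1-a(i-1)$, we have
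$$
(\Lambda,\kappa')=(\Lambda,\kappa)+2\nu-2-a.
$$

Choose $w_i$ in the compact Weyl group of $C$ which exchanges $\beta_i$ and $\beta_{i+1}$ and fixes the other $\beta_j$. We may arrange that it preserves the positive compact roots of $C$ orthogonal to all the $\beta_j$. The positive roots made negative by $w_i$ are then the $a$ roots which project to $(\beta_i-\beta_{i+1})/2$. This set is stable under $\eta\mapsto\beta_i-\beta_{i+1}-\eta$, so its sum is $\frac a2(\beta_i-\beta_{i+1})$. As $\Lambda=\Lambda_0+\rho_I$, it follows that
$$
(\Lambda,w_i\eta)=(\Lambda,\eta)-\frac a2(\eta,\beta_i-\beta_{i+1})\qquad(\eta\in\frt^*).
$$
Apply the $w_i$ to $\kappa'$ so as to move both entries $1$ past $n_3,\dots,n_k$. The result $\kappa''$ is again a positive compact root. By \eqref{nu},
$$
1\le(\Lambda,\kappa'')=(\Lambda,\kappa')-a\sum_{i=3}^k(1-n_i)\le(\Lambda,\kappa)+2\nu-2-a(k-1)\le(\Lambda,\kappa)-3.
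$$
Hence $(\Lambda,\kappa)\geq4$.
\end{proof}

\section{Genuine Dirac series of $\EE$}\label{sec-DS}

\begin{lemma}\label{lemma-spin}
The only $K$-type $E_{\mu'}$ of $A(\Psi,\Lambda)$ such that $E_\gamma$ occurs in $E_{\mu'}\otimes S_G$ is $E_\mu$, where $\mu=\gamma+\rho_n(\Psi)$. It occurs once in $A(\Psi,\Lambda)$, and $E_\gamma$ occurs once in $A(\Psi,\Lambda)\otimes S_G$. In particular, for fixed $\Lambda$, the module $A(\Psi,\Lambda)$ determines $\Psi$.
\end{lemma}

\begin{proof}
Filter the module in (L2) by the order of derivatives normal to $Q_\Psi$, and apply the Borel--Weil theorem. This shows that $E_\mu$ occurs once, and that every $\mu'$ equals $\mu$ plus a sum of roots in $\Psi\cap\Delta_n$. Suppose that $E_\gamma$ occurs in $E_{\mu'}\otimes S_G$. As $S_G$ is self-dual, $\mu'-\gamma$ is a weight of $S_G$. So $\mu'$ also equals $\mu$ minus a sum of roots in $\Psi\cap\Delta_n$, which forces $\mu'=\mu$. Finally, $\rho_n(\Psi)$ is a highest weight of $S_G$ with a one-dimensional weight space. Hence $E_\mu$ occurs exactly once in $E_\gamma\otimes S_G$.
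\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Let $\pi$ be irreducible and unitary, and suppose that $E_\gamma$ occurs once in $H_D(\pi)$. Then $\pi$ has infinitesimal character $\Lambda$, and $[{\rm DI}(\pi):E_\gamma]=\pm1$. By Propositions \ref{prop-rigid} and \ref{prop-unitary}, $\pi$ is some $A(\Psi,\Lambda)$ which satisfies \eqref{criterion}.

Conversely, such a module is irreducible by (L2) and unitary by Proposition \ref{prop-unitary}. By Parthasarathy's formula, $D^2$ vanishes on the $E_\gamma$-isotypic subspace, since $\gamma+\rho_c=\Lambda$. So Lemma \ref{lemma-spin} shows that $E_\gamma$ occurs once in the Dirac cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Everything except (c) follows from Theorem \ref{thm-general} and Lemmas \ref{lemma-isotypic} and \ref{lemma-spin}. To prove (c), let $\pi=A(\Psi,\Lambda)$, and let $J$ be a proper set of simple roots. The roots $\beta\in\Psi$ with $(\Lambda,\beta)<0$ form the set $\Psi\setminus\Psi_\Lambda$.

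Suppose that this set lies in the span of $J$. A minimal gallery from $\Psi$ to $\Psi_\Lambda$ then crosses only non-compact walls with labels in $J$. By (L2) and (L3), $M_{\Psi_\Lambda}$ is supported in $p_J^{-1}p_J(Q_\Psi)$. So $\pi$ is not fully supported.

Conversely, suppose that $M_{\Psi_\Lambda}$ is supported in $p_J^{-1}(Y)$, where $Y$ is a closed orbit. Run the proof of Proposition \ref{prop-rigid} starting from $\Psi_\Lambda$. By Lemma \ref{lemma-spin}, it ends at $\Psi$. We have $p_J(x_{\Psi_\Lambda})\in Y$, and the tangent space of $Y$ at this point has only compact weights. The root $\alpha$ given by Lemma \ref{lemma-lower} is non-compact, and its line lies in $p_J^{-1}(Y)$. Hence $\alpha\in J$. By (L3), the next sheaf is again supported in $p_J^{-1}(Y)$. So every step has its label in $J$, and $\Psi\setminus\Psi_\Lambda$ lies in the span of $J$.
\end{proof}

\section{Examples}\label{sec-examples}

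As in \cite{DDDLY}, we write the highest weight of a $K$-type in terms of the fundamental weights of $E_7\times SU(2)$, with the $SU(2)$ coordinate last.

\begin{example}
Consider $v=[1,y,-x,1,1,1,1,1]$ with $x,y\in\frac12+\bbZ$. The non-compact simple roots are $\alpha_2$ and $\alpha_3$. In order, the simple roots of $K$ are
$$
\alpha_1,\ \alpha_4,\ \alpha_2+\alpha_3+\alpha_4,\ \alpha_5,\ \alpha_6,\ \alpha_7,\ \alpha_8,\ \zeta_3-\zeta_2,
$$
where $\zeta_3-\zeta_2=2\alpha_1+2\alpha_2+4\alpha_3+5\alpha_4+4\alpha_5+3\alpha_6+2\alpha_7+\alpha_8$. So $v\in\mathcal P$ if and only if $y\geq x$ and $17+2y-4x>0$.

The root $\alpha_2$ is an end node of $C_{\alpha_2}=A_6$, and $\alpha_3$ is the second node of $C_{\alpha_3}=A_7$. Both constants $c_\alpha$ equal $6$. Hence the module is unitary if and only if $x<6$ and $y>-6$. In that case the highest weights of its Dirac cohomology and of its spin-lowest $K$-type are
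\begin{align*}
\gamma&=[0,0,y-x,0,0,0,0,16+2y-4x],\\
\mu&=[0,0,y-x+2,0,0,0,0,38+2y-4x].
\end{align*}

Take $x=\frac{11}2$, and $y=\frac{11}2$ or $\frac{13}2$. Then $v$ is negative on the roots $\alpha_3+\dots+\alpha_8$ and $\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5$. We obtain two fully supported members of the genuine Dirac series, with spin-lowest $K$-types $[0,0,2,0,0,0,0,27]$ and $[0,0,3,0,0,0,0,29]$. Here $(\Lambda_0,\alpha_3)=-\frac52$, so the module $A_\frq(\lambda)$ of Section \ref{sec-unitary} lies outside the weakly fair range. \hfill\qed
\end{example}

\begin{example}\label{exam-GW}
Let $V$ be the $56$-dimensional representation of $E_7$, and let $\chi_m$ be the character of $S^m(\bbC^2)$. Extend the notation by $\chi_{-m-2}=-\chi_m$. Put
$$
F_m=\sum_{n\geq0}S^n(V)\otimes\chi_{m+n}.
$$
The Koszul complex of $V$ gives $F_m\otimes(S_G^+-S_G^-)=\pm\chi_{m-28}$, with a sign independent of $m$. Gross and Wallach \cite{GW} attach to the quartic hypersurface in $V$ an irreducible unitary representation of $\EE$ with $K$-character $F_{25}-F_{29}$. It is genuine, and its Dirac index is $\pm(\chi_{-3}-\chi_1)=\mp2\chi_1$. Thus it belongs to the genuine Dirac series, but its Dirac cohomology is reducible, and it is not among the modules of Theorem \ref{thm-main}. \hfill\qed
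\end{example}

\begin{thebibliography}{DDDLY}

\bibitem[BB81]{BB81} A.~Beilinson, J.~Bernstein, \emph{Localisation de $\frg$-modules}, C. R. Acad. Sci. Paris \textbf{292} (1981), 15--18.

\bibitem[BB83]{BB83} A.~Beilinson, J.~Bernstein, \emph{A generalization of Casselman's submodule theorem}, Progr. Math. \textbf{40}, Birkh\"auser, 1983, 35--52.

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003), 209--216.

\bibitem[Ca]{Ca} J.~Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. \textbf{56} (1994), 53--61.

\bibitem[DDDLY]{DDDLY} Y.-H.~Ding, C.-P.~Dong, C.~Du, Y.-Z.~Luan, L.~Yang, \emph{Dirac series of $E_{8(-24)}$}, arXiv:2402.00286.

\bibitem[DDL]{DDL} Y.-H.~Ding, C.-P.~Dong, P.-Y.~Li, \emph{Dirac series of $E_{7(-5)}$}, arXiv:2205.11999.

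\bibitem[DDLW]{DDLW} L.~Ding, Y.~Ding, Y.~Luan, L.~Wei, \emph{Dirac series of the split real group $E_{8(8)}$}, arXiv:2612.31056.

\bibitem[EHW]{EHW} T.~Enright, R.~Howe, N.~Wallach, \emph{A classification of unitary highest weight modules}, Progr. Math. \textbf{40}, Birkh\"auser, 1983, 97--143.

\bibitem[EPWW]{EPWW} T.~Enright, R.~Parthasarathy, N.~Wallach, J.~Wolf, \emph{Unitary derived functor modules with small spectrum}, Acta Math. \textbf{154} (1985), 105--136.

\bibitem[FK]{FK} J.~Faraut, A.~Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.

\bibitem[GW]{GW} B.~Gross, N.~Wallach, \emph{On quaternionic discrete series representations, and their continuations}, J. Reine Angew. Math. \textbf{481} (1996), 73--123.

\bibitem[HMSW]{HMSW} H.~Hecht, D.~Mili\v ci\'c, W.~Schmid, J.~Wolf, \emph{Localization and standard modules for real semisimple Lie groups I}, Invent. Math. \textbf{90} (1987), 297--332.

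\bibitem[HP]{HP} J.-S.~Huang, P.~Pand\v zi\'c, \emph{Dirac cohomology, unitary representations and a proof of a conjecture of Vogan}, J. Amer. Math. Soc. \textbf{15} (2002), 185--202.

\bibitem[Hu]{Hu} J.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Amer. Math. Soc., 2008.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. \textbf{226} (1977), 53--65.

\bibitem[KV]{KV} A.~Knapp, D.~Vogan, \emph{Cohomological induction and unitary representations}, Princeton Univ. Press, 1995.

\bibitem[Mo]{Mo} C.~C.~Moore, \emph{Compactifications of symmetric spaces II: the Cartan domains}, Amer. J. Math. \textbf{86} (1964), 358--378.

\bibitem[RT]{RT} D.~Renard, P.~Trapa, \emph{Kazhdan--Lusztig algorithms for nonlinear groups and applications to Kazhdan--Patterson lifting}, Amer. J. Math. \textbf{127} (2005), 911--971.

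\bibitem[V84]{V84} D.~Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. \textbf{120} (1984), 141--187.

\bibitem[W79]{W79} N.~Wallach, \emph{The analytic continuation of the discrete series I, II}, Trans. Amer. Math. Soc. \textbf{251} (1979), 1--17, 19--37.

\bibitem[W88]{W88} N.~Wallach, \emph{Real reductive groups I}, Academic Press, 1988.

\end{thebibliography}

\end{document}
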